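\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the smoothness of the invariant manifolds in the
Kepler problem with linear drag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Kepler problem with linear drag, the eccentricity vector converges
along every orbit. Kristiansen proved that the sets on which the limiting
eccentricity equals a given number in $[0,1)$ are smooth manifolds, up to and
including the boundary that represents collision. We give a short proof of his
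theorems. With the polar angle as time, the limit is an absolutely convergent
integral, and its regularity follows from integration by parts and Cauchy's
inequalities. A single argument covers zero and positive eccentricity. It also
shows that all the manifolds are real analytic away from the boundary and
Gevrey-1 up to it, which confirms an expectation of Kristiansen.

\bigskip
\noindent\textbf{keywords.} Kepler problem, linear drag, invariant manifolds,
nonhyperbolic sets, Gevrey regularity.
\end{abstract}

\maketitle

\section{Introduction}

We study a Keplerian particle that is slowed down by a friction proportional
to its velocity:
\begin{equation}\label{kepler}
 \ddot u+\delta\dot u+\frac{u}{|u|^3}=0,\qquad
 u\in\R^3\setminus\{0\},\quad \delta>0.
\end{equation}
The gravitational constant has been scaled to one. Without friction, the
angular momentum and the eccentricity vector,
\[
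 L=u\wedge\dot u,\qquad \E=\dot u\wedge L-\frac{u}{|u|},
\]
are first integrals. With friction we have $\dot L=-\delta L$, so the motion
is still planar, but $|L|$ decays exponentially and $\E$ varies.

Margheri, Ortega and Rebelo described the dynamics of \eqref{kepler} in
\cite{MOR14}. In \cite{MOR17} they discovered that $\E$ converges along each
forward orbit, and that the limit $\E_\infty$ is a continuous first integral.
Orbits with $\E_\infty=0$ were obtained in \cite{MOR17b}, and were studied
through formal expansions by Haraux \cite{Haraux}.

The question of smoothness was taken up by Kristiansen \cite{K}. He attached a
boundary to the reduced phase space by a blowup, and identified the level sets
of $|\E_\infty|$ in $[0,1)$ with the stable sets of a zero-Hopf point and of a
family of nonhyperbolic periodic orbits on this boundary. His main results
\cite[Theorems 2.6--2.8]{K} say that the first stable set is a Gevrey-1 curve,
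and that the others are $C^\infty$ cylinders depending smoothly on the
periodic orbit. The curve is constructed by a fixed point argument in the
Borel plane. The cylinders require action-angle coordinates, an iterated
normal form, and an induction over the variational equations of all orders.
We know of no other proof of these theorems. Among later works, \cite{KO}
treats nonlinear drag, and \cite{DK} gives summable normal forms in a small
neighborhood of a zero-Hopf point.

Our proof rests on three observations. First, with the polar angle as time and
$x=\delta|L|^3$, the problem becomes a harmonic oscillator with a perturbation
of order $x^2$, and $x$ decays like the reciprocal of time. Second, this decay
persists for complex initial conditions with $x$ in a sector. Hence
$\E_\infty$ is a uniform limit of holomorphic functions. Third, integration by
parts shows that $\E_\infty$ agrees, up to $O(|x|^N)$, with a function that is
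holomorphic across $x=0$. Cauchy's inequalities then bound all derivatives at
once.

The ingredients have well-known sources. We take the blowup coordinates and
the variable $|L|^3$ from \cite{K}. Using $1/r$ as a function of the polar
angle is the classical substitution of Clairaut and Binet; see
Remark~\ref{rem:z} for the relation of our variables to \cite{K,MOR17}.
Following $1/x$ in a complex sector is the device behind the Leau--Fatou flower
theorem \cite[\S10]{Milnor}. Complex domains were used for degenerate stable
manifolds in celestial mechanics by McGehee \cite{McGehee}, and Gevrey
estimates for individual parabolic curves are proved in \cite{BFM}. Making $N$
steps on domains that shrink by $O(1/N)$ each time is Neishtadt's method
\cite{Neishtadt}, see also \cite{RS96}. Finally, our limit \eqref{Zdef} is a
wave operator in the sense of \cite{Nelson}. The proof does not rely on any
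result from these works.

\subsection{Outline}
Section~\ref{sec:existence} introduces the stable sets and states the
theorems. In Section~\ref{sec:Z} we prove that the limiting eccentricity
vector is Gevrey-1 near the boundary. The theorems are deduced from this in
Section~\ref{sec:proofs}, and Section~\ref{sec:disc} compares the two proofs.

\section{Existence of invariant manifolds}\label{sec:existence}

Let $L\neq0$. We identify the orbital plane with $\C$, oriented so that
$u=re^{i\theta}$ and $l:=|L|=r^2\dot\theta$. Then
$\ddot r=l^2r^{-3}-r^{-2}-\delta\dot r$ and $\dot l=-\delta l$. As in
\cite{K}, we put
\[
 r_1=\frac{r}{l^2},\qquad v=l\dot r,
\]
and multiply the resulting vector field by $l^3$. This gives
\begin{equation}\label{blown}
\begin{aligned}
 r_1'&=v+2\delta r_1l^3,\\
 v'&=-\frac{r_1-1}{r_1^3}-2\delta vl^3,\\
 l'&=-\delta l^4,
\end{aligned}
\end{equation}
together with $\theta'=r_1^{-2}$. We consider \eqref{blown} on
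$\mathcal P=\{r_1>0,\ v\in\R,\ l\ge0\}$, which includes the invariant boundary
$l=0$. Since $\dot u=(\dot r+il/r)e^{i\theta}$ and $\dot u\wedge L=-il\dot u$,
we have
\begin{equation}\label{EH}
 \E=e^{i\theta}\Big(\frac1{r_1}-1-iv\Big),\qquad
 \frac12|\E|^2=H(r_1,v):=\frac12v^2+\frac{(r_1-1)^2}{2r_1^2}.
\end{equation}
On the boundary, $H$ is conserved. For $h\in[0,\frac12)$ the set $\{H\le h\}$
is compact in the half-plane $r_1>0$, and we write
\[
 \Gamma_1(h)=\{H=h,\ l=0\}.
\]
This is a periodic orbit if $h>0$. For $h=0$ it is the equilibrium
$q_1=(1,0,0)$, whose eigenvalues are $0$ and $\pm i$.

The stable set $W^s(\Gamma_1(h))$ consists of the points of $\mathcal P$ whose
orbit exists for all positive times and approaches $\Gamma_1(h)$. We set
\[
 \mathcal W=\bigcup_{0\le h<1/2}W^s(\Gamma_1(h)).
\]
We denote by $H_\infty$ the limit of $H$ along the maximal forward orbit,
wherever it exists. Thus $H_\infty=\frac12|\E_\infty|^2$ for $l>0$.

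A $C^\infty$ map $\psi$ on an open subset of $\R^d$ is \emph{Gevrey-1} if each
point has a neighborhood on which
\begin{equation}\label{gevrey}
 |\partial^\alpha\psi|\le A^{|\alpha|+1}(|\alpha|!)^2
 \quad\text{for all multi-indices }\alpha,
\end{equation}
with some constant $A$. On a set with boundary, we require $\psi$ to be
locally the restriction of such a map. Real analytic maps are Gevrey-1. We
will use two general facts: compositions of Gevrey-1 maps are Gevrey-1, and the
inverse of a Gevrey-1 diffeomorphism is Gevrey-1 \cite{Komatsu,RS16}. They are
needed only for the Gevrey assertions. For $C^\infty$ smoothness, the ordinary
inverse function theorem suffices.

\subsection{Main results}
The following three theorems contain Theorems 2.6, 2.7 and 2.8 of \cite{K},
respectively.

\begin{theorem}[The local stable manifold of $q_1$]\label{thm1}
There are a neighborhood $\mathcal N$ of $q_1$ in $\mathcal P$ and $l_0>0$
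such that $W^s(q_1)\cap\mathcal N$ is the graph
\[
 r_1=1+l^3F_1(l^3),\qquad v=l^3G_1(l^3),\qquad l\in[0,l_0].
\]
The functions $F_1,G_1$ are Gevrey-1 on an interval around $0$, and real
analytic away from $0$. Moreover $F_1$ is odd and $G_1$ is even, so that
$F_1^{(2n)}(0)=G_1^{(2n+1)}(0)=0$ for all $n\ge0$.
\end{theorem}

\begin{theorem}[The local stable manifolds of $\Gamma_1(h)$]\label{thm2}
For $h\in(0,\frac12)$ we have $W^s(\Gamma_1(h))=\{H_\infty=h\}$. Given
$h_0\in(0,\frac12)$, there are a neighborhood $\mathcal N$ of
$\{H\le h_0,\ l=0\}$ in $\mathcal P$, a number $l_0>0$, and a Gevrey-1 map
\[
 \Pi:(0,h_0]\times\T\times[0,l_0]\to\mathcal P,\qquad \T=\R/2\pi\mathbb Z,
\]
real analytic for $l>0$, such that each $\Pi(h,\cdot,\cdot)$ is an embedding
with image $W^s(\Gamma_1(h))\cap\mathcal N$.
\end{theorem}

\begin{theorem}[The global stable manifolds]\label{thm3}
The sets $W^s(q_1)$ and $W^s(\Gamma_1(h))$, $h\in(0,\frac12)$, are embedded
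submanifolds of $\mathcal P$ of dimensions one and two, with boundaries $q_1$
and $\Gamma_1(h)$. They are Gevrey-1, in particular $C^\infty$, and real
analytic for $l>0$. The dependence on $h$ has the same regularity: the set
$\mathcal W$ is open in $\mathcal P$, and $H_\infty$ is Gevrey-1 on
$\mathcal W$, real analytic for $l>0$, and without critical points where
$H_\infty>0$.

Finally, $\E_\infty$ is a real analytic function of $(u,\dot u)$ on the open
set where $L\ne0$ and $|\E_\infty|<1$.
\end{theorem}

\section{Regularity of the limiting eccentricity vector}\label{sec:Z}

We proceed in three steps. In Section~\ref{sec:angle} we change coordinates
and define the limit $Z$. In Section~\ref{sec:complex} we show that $Z$ is
holomorphic in a complex sector, and in Section~\ref{sec:parts} we describe it
at the vertex.

\subsection{The polar angle as time}\label{sec:angle}
Multiply the right hand side of \eqref{blown} by $r_1^2$ and call the new time
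$s$. For $l>0$, it equals $\theta$ up to an additive constant. Put
\[
 x=\delta l^3,\qquad w=\frac1{r_1},\qquad p=-v-\frac{2x}{w},\qquad
 z=w-1+ip.
\]
The map $(r_1,v,l)\mapsto(z,l)$ is a real analytic change of coordinates, and
\eqref{EH} becomes
\begin{equation}\label{Ez}
 \E=e^{i\theta}\Big(z+\frac{2ix}{w}\Big),\qquad
 H=\frac12\Big|z+\frac{2ix}{w}\Big|^2.
\end{equation}
From now on a prime denotes $d/ds$.

\begin{lemma}
In these variables, with $w=1+\re z$,
\begin{equation}\label{zx}
 z'=-iz+\frac{2ix^2}{w^3},\qquad x'=-\frac{3x^2}{w^2}.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{blown} we get $w'=p$, $v'=w-1-2vxw^{-2}$ and $x'=-3x^2w^{-2}$.
Since $v+p=-2x/w$, it follows that
\[
 p'=1-w+\frac{2x(v+p)}{w^2}+\frac{6x^2}{w^3}=1-w+\frac{2x^2}{w^3}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:z}
In the original variables, $e^{i\theta}z=\E+2\delta\,u\wedge L$. This
combination arises from one integration by parts in
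$\dot\E=-2\delta\,\dot u\wedge L$, a step which to our recollection goes back
to \cite{MOR17}. Also, $\frac12|z|^2+x^2w^{-2}$ is the corrected Hamiltonian of
\cite[Lemma 4.1]{K}.
\end{remark}

We allow both signs of $x$ in \eqref{zx}. For the solution with initial value
$(z,x)$, define
\begin{equation}\label{Zdef}
 Z(z,x)=\lim_{s\to\pm\infty}e^{is}z(s),
\end{equation}
taking $s\to+\infty$ if $x\ge0$ and $s\to-\infty$ if $x<0$. Clearly
$Z(z,0)=z$. The rest of this section proves the following.

\begin{proposition}\label{prop}
For each $R\in(0,1)$ there is $\epsilon>0$ with the following properties. On
\[
 \Omega_R=\{(z,x)\in\C\times\R:\ |z|<R,\ |x|<\epsilon\}
\]
the limit \eqref{Zdef} exists, $|Z|<1$, and $x(s)\to0$ in the same time
direction. The map $Z$ is real analytic for $x\ne0$. It is $C^\infty$ on
$\Omega_R$ and satisfies \eqref{gevrey} there with a single constant $A$.
\end{proposition}

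\subsection{Complex orbits}\label{sec:complex}
Write $e^{is}z(s)=b_1(s)+ib_2(s)$, $b=(b_1,b_2)$ and $y=(b,x)$. Then
\eqref{zx} reads
\begin{equation}\label{y}
 y'=x^2\,Y(s,y),\qquad Y=(f,-g),
\end{equation}
where
\[
 f=\frac{2}{w^3}(-\sin s,\cos s),\qquad g=\frac3{w^2},\qquad
 w=1+b_1\cos s+b_2\sin s,
\]
and $Z$ is the limit of $b(s)$. We now let $y$ range over $\C^3$, with the
Euclidean norm. The time $s$ stays real.

Let $K=\{(b,0):b\in\R^2,\ |b|\le R\}$, and let $U_\rho$ be the open
$\rho$-neighborhood of $K$ in $\C^3$. On $\R\times K$ we have $1-R\le w<2$, and
hence $g>\frac34$. We can therefore fix $0<\sigma<\frac12(1-R)$ and $M\ge1$
such that $Y$ is holomorphic in $y$ and
\begin{equation}\label{bounds}
 |Y|\le M,\qquad \re g\ge\tfrac12\qquad\text{on }\R\times U_{2\sigma}.
\end{equation}
Note that $|y|<1$ on $U_{2\sigma}$. Put $\epsilon=\sigma/(32M)$ and
\[
 \Sigma_\pm=\{y\in U_{\sigma/2}:\ |x|<2\epsilon,\ \pm\re x>\tfrac12|x|\}.
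\]

\begin{lemma}\label{lem:orbits}
The solution of \eqref{y} with $y(0)=y_0=(b_0,x_0)\in\Sigma_\pm$ exists and
stays in $U_\sigma$ for all $\pm s\ge0$, and
\begin{equation}\label{decay}
 |x(s)|\le\frac{2}{|x_0|^{-1}+|s|}.
\end{equation}
The limit $Z(y_0)=\lim_{s\to\pm\infty}b(s)$ exists and is holomorphic on
$\Sigma_\pm$, and $|Z|<1$.
\end{lemma}

\begin{proof}
The plane $x=0$ is invariant, so $x(s)\neq0$ and $(1/x)'=g$. As long as the
solution stays in $U_\sigma$, \eqref{bounds} gives
\[
 \frac1{|x(s)|}\ \ge\ \pm\re\frac1{x(s)}\ \ge\
 \pm\re\frac1{x_0}+\frac{|s|}2\ \ge\ \frac{|x_0|^{-1}+|s|}{2},
\]
which is \eqref{decay}. Integrating \eqref{y}, we get
$|y(s)-y_0|\le4M|x_0|<\sigma/4$. So the solution stays in $U_{3\sigma/4}$, and
exists for all $\pm s\ge0$. By \eqref{decay} we have $|b'(s)|\le4M/s^2$, so
$b(s)$ converges uniformly in $y_0$. Each $b(s)$ is holomorphic in $y_0$, and
therefore so is the limit. Finally, $|Z|\le R+\sigma<1$.
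\end{proof}

\subsection{Integration by parts}\label{sec:parts}
We next approximate $Z$, on both sectors simultaneously, by functions that are
holomorphic across $x=0$.

\begin{lemma}\label{lem:parts}
There is a constant $C$ such that for every $N\ge1$ there is a holomorphic map
$Z_N:U_\sigma\to\C^2$ with $Z_N(b,0)=b$ and
\[
 |Z_N|\le(CN)^N\ \text{ on }U_\sigma,\qquad
 |Z-Z_N|\le(CN)^N|x|^N\ \text{ on }\Sigma_+\cup\Sigma_-.
\]
\end{lemma}

\begin{proof}
Let $D=Y\cdot\nabla_y$, so that $\mathcal L=\partial_s+x^2D$ is the derivative
along solutions of \eqref{y}. Let $\langle\cdot\rangle$ denote the mean over
$s\in[0,2\pi]$ with $y$ fixed. By \eqref{bounds},
$|\langle g\rangle|\ge\frac12$. Starting from $P_1=b$ and $f_1=f$, define
\begin{align*}
 a_n&=\frac{\langle f_n\rangle}{\langle g\rangle},&
 P_{n+1}&=P_n+\tfrac1nx^na_n-x^{n+1}k_n,\\
 k_n&=\int_0^s(f_n-ga_n)(\tau,y)\,d\tau,&
 f_{n+1}&=\tfrac1nDa_n+(n+1)gk_n-xDk_n.
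\end{align*}
The function $a_n$ does not depend on $s$, and the integrand of $k_n$ has mean
zero. Hence all these functions are $2\pi$-periodic in $s$, and they are
holomorphic in $y\in U_{2\sigma}$. Since $Dx=-g$,
\begin{align*}
 \mathcal L\big(\tfrac1nx^na_n\big)&=-x^{n+1}ga_n+\tfrac1nx^{n+2}Da_n,\\
 \mathcal L\big(x^{n+1}k_n\big)&=x^{n+1}(f_n-ga_n)-(n+1)x^{n+2}gk_n
 +x^{n+3}Dk_n.
\end{align*}
Subtracting, we find $\mathcal L(P_{n+1}-P_n)=x^{n+2}f_{n+1}-x^{n+1}f_n$. As
$\mathcal LP_1=x^2f_1$, this proves
\begin{equation}\label{LP}
 \mathcal LP_N=x^{N+1}f_N.
\end{equation}

Now fix $N$. For $1\le n\le N$, let $\|\cdot\|_n$ be the supremum norm on
$\R\times U_{(2-n/N)\sigma}$. With $C_1=2+2\pi(1+2M)$ we have
\[
 \|a_n\|_n+\|k_n\|_n\le C_1\|f_n\|_n .
\]
For $n<N$, Cauchy's inequality in the direction $Y$ gives
$\|D\psi\|_{n+1}\le(MN/\sigma)\|\psi\|_n$ for any $\psi$ holomorphic in $y$.
Hence $\|f_{n+1}\|_{n+1}\le C_2N\|f_n\|_n$, where $C_2=2MC_1/\sigma$. Since
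$\|f_1\|_1\le M$, we obtain
\[
 \|f_n\|_n\le(C_2N)^n,\qquad
 \|P_N\|_N\le1+C_1\sum_{n=1}^{N-1}(C_2N)^n\le(C_2N)^N.
\]

Put $Z_N(y)=P_N(0,y)$. On $\R\times U_\sigma$, the difference $P_N-b$ is $x$
times a bounded function. So $Z_N(b,0)=b$, and $P_N(s,y(s))\to Z(y_0)$ along
the solutions of Lemma~\ref{lem:orbits}. Integrating \eqref{LP} and using
\eqref{decay}, we conclude that
\[
 |Z(y_0)-Z_N(y_0)|
 =\Big|\int_0^{\pm\infty}x(s)^{N+1}f_N(s,y(s))\,ds\Big|
 \le(C_2N)^N\,2^{N+1}|x_0|^N.
\]
The lemma follows with $C=4C_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
View $\Omega_R$ as a set of real points $y=(b,x)$. Those with $x\ne0$ belong
to $\Sigma_+\cup\Sigma_-$, so by Lemma~\ref{lem:orbits} only the last sentence
of the proposition remains to be proved.

Let $y\in\Omega_R$ with $x\neq0$. On the closed polydisc with center $y$ and
radii $|x|/4$, the last coordinate $\tilde x$ satisfies
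$|\tilde x|\le\frac54|x|$ and $|\re\tilde x|\ge\frac34|x|$, and the distance to
$K$ is less than $2\epsilon$. Thus this polydisc lies in $\Sigma_+$ or
$\Sigma_-$. The closed polydisc with center $y$ and radii $\sigma/4$ lies in
$U_\sigma$. Given a multi-index $\alpha$, apply Lemma~\ref{lem:parts} with
$N=|\alpha|+1$. Cauchy's inequalities on the two polydiscs give
\begin{equation}\label{cauchy}
 |\partial^\alpha(Z-Z_N)(y)|\le\alpha!\,(5CN)^N|x|,\qquad
 |\partial^\alpha Z_N(y)|\le\alpha!\,(4CN/\sigma)^N.
\end{equation}
By the first estimate, $\partial^\alpha Z$ extends continuously across $x=0$,
with the values $\partial^\alpha Z_N(b,0)$. For $\alpha=0$ these values are
$b=Z(b,0)$. A continuous function whose first derivatives off a hyperplane
extend continuously across it is $C^1$. By induction, $Z$ is $C^\infty$ on
$\Omega_R$. Finally, \eqref{cauchy} implies \eqref{gevrey}, because
$\alpha!\le|\alpha|!$ and $N^N\le e^NN!\le(2e)^N|\alpha|!$.
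\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}
\label{sec:proofs}

Since $Z(z,0)=z$ and the second derivatives of $Z$ are bounded on $\Omega_R$,
we may decrease $\epsilon=\epsilon(R)$ so that
\begin{equation}\label{near}
 \|D_zZ-I\|\le\tfrac12\quad\text{on }\Omega_R,
\end{equation}
where $D_z$ is the real derivative. We assume this from now on. We also regard
$Z$ as a function of $(r_1,v,l)$, and we say that such a point lies in
$\Omega_R$ if the corresponding $(z,x)$ does. Let $\phi_s$ be the flow on
$\mathcal P$ in the time $s$.

\subsection{The stable sets as level sets}

\begin{lemma}\label{lem:level}
For $h\in[0,\frac12)$ we have $W^s(\Gamma_1(h))=\{H_\infty=h\}$. A point of
$\mathcal P$ belongs to $\mathcal W$ if and only if its forward orbit meets
$\Omega_R$ for some $R\in(0,1)$. On $\mathcal W$ the limit $Z$ exists, and
\begin{equation}\label{relations}
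 Z\circ\phi_s=e^{-is}Z\quad(s\ge0),\qquad H_\infty=\tfrac12|Z|^2,\qquad
 \E_\infty=e^{i\theta}Z\quad(l>0).
\end{equation}
\end{lemma}

\begin{proof}
If an orbit approaches $\Gamma_1(h)$, then $H\to h$. Conversely, suppose that
$H\to h<\frac12$. Then $(r_1,v)$ stays in a compact subset of $\{r_1>0\}$,
while $l$ does not increase. So the orbit exists for all positive times, both
in \eqref{blown} and in the time $s$. The last equation of \eqref{blown} gives
$l\to0$, and the orbit approaches $\Gamma_1(h)$. Moreover $|z|\to\sqrt{2h}$ by
\eqref{Ez}, so the orbit enters $\Omega_R$ for any $R\in(\sqrt{2h},1)$.

Now suppose that a forward orbit meets some $\Omega_R$. By
Proposition~\ref{prop}, $x(s)\to0$ and $e^{is}z(s)$ has a limit $Z$ with
$|Z|<1$. In particular, $w$ stays away from zero. The identities
\eqref{relations} follow from \eqref{Zdef} and \eqref{Ez}. They give
$H_\infty<\frac12$, so the orbit lies in $\mathcal W$.
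\end{proof}

\subsection{The local manifolds}
Fix $h_0\in(0,\frac12)$ and $R\in(\sqrt{2h_0},1)$. By \eqref{near}, each
$Z(\cdot,x)$ is injective on the disc $|z|<R$ and has an invertible
derivative. Hence
\[
 (z,x)\mapsto(Z(z,x),x)
\]
is a diffeomorphism of $\Omega_R$ onto an open set. Write its inverse as
$(\zeta,x)\mapsto(\Phi(\zeta,x),x)$. The map $\Phi$ is Gevrey-1, it is real
analytic for $x\ne0$, and $\Phi(\zeta,0)=\zeta$. By compactness, its domain
contains $\{|\zeta|^2\le2h_0,\ |x|\le\delta l_0^3\}$ for some $l_0>0$. Put
$\mathcal N=\{|z|<R,\ 0\le l\le l_0\}$. Then Lemma~\ref{lem:level} gives, in
the coordinates $(z,l)$ and for all $h\in[0,h_0]$,
\begin{equation}\label{local}
 W^s(\Gamma_1(h))\cap\mathcal N
 =\big\{(\Phi(\zeta,\delta l^3),l):\ |\zeta|^2=2h,\ 0\le l\le l_0\big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{local} with $h=0$, the local stable set is the graph
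$z=\Phi(0,\delta l^3)$. If $(z(s),x(s))$ solves \eqref{zx}, then so does
$(\overline{z(-s)},-x(-s))$. Hence $Z(\bar z,-x)=\overline{Z(z,x)}$, and
injectivity gives $\Phi(0,-x)=\overline{\Phi(0,x)}$. On the curve
$z=\Phi(0,x)$, therefore, $w$ is even in $x$ and $p$ is odd. It follows that
$r_1-1=1/w-1$ is even and $v=-p-2x/w$ is odd. Both are Gevrey-1, are real
analytic for $x\neq0$, and vanish at $x=0$. For any function $\psi$ with these
three properties,
\[
 \frac{\psi(x)}{x}=\int_0^1\frac{d\psi}{dx}(\tau x)\,d\tau
\]
is again Gevrey-1, and real analytic for $x\ne0$. Dividing $r_1-1$ and $v$ by
$l^3=x/\delta$, we thus obtain the required odd function $F_1$ and even
function $G_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The first claim is part of Lemma~\ref{lem:level}. For the second, define, in
the coordinates $(z,l)$,
\[
 \Pi(h,\varphi,l)=\big(\Phi(\sqrt{2h}\,e^{i\varphi},\delta l^3),\,l\big).
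\]
This map has the stated regularity. For fixed $h$, it is the restriction of
the diffeomorphism $(\zeta,l)\mapsto(\Phi(\zeta,\delta l^3),l)$ to a round
cylinder. So it is an embedding, and its image is \eqref{local}.
\end{proof}

\subsection{The global manifolds}

\begin{proof}[Proof of Theorem~\ref{thm3}]
On the part of $\mathcal P$ lying in some $\Omega_R$, the map $Z$ is Gevrey-1
and real analytic for $l>0$, and $D_{(r_1,v)}Z$ is invertible by \eqref{near}.
This part is open in $\mathcal P$ and contains $\mathcal W\cap\{l=0\}$. By
Lemma~\ref{lem:level}, every other point of $\mathcal W$ has a neighborhood
that is mapped into it by $\phi_s$, for a fixed $s\ge0$. On that neighborhood
$\phi_s$ is a real analytic diffeomorphism, and $Z=e^{is}Z\circ\phi_s$.

Consequently $\mathcal W$ is open, and $Z:\mathcal W\to\C$ is a Gevrey-1
submersion, real analytic for $l>0$, whose restriction to the boundary $l=0$
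is also a submersion. The stable sets are the preimages under $Z$ of the origin
and of the circles $|\zeta|^2=2h$, and $H_\infty=\frac12|Z|^2$. All claims
about the manifolds and about $H_\infty$ follow from the inverse function
theorem.

Finally, $(r_1,v,l)$ is a real analytic function of $(u,\dot u)$ on
$\{L\ne0\}$, and it lies in $\mathcal W$ exactly when $|\E_\infty|<1$. In that
case the last identity of \eqref{relations} reads
\[
 \E_\infty=\re Z\,\frac{u}{|u|}+\im Z\,\frac{L\wedge u}{|L|\,|u|},
\]
and the right hand side is real analytic.
\end{proof}

\section{Discussion}\label{sec:disc}

The proof is shorter than that of \cite{K} for three reasons. In the time $s$,
all unperturbed orbits have period $2\pi$. No action-angle coordinates are
needed, and $q_1$ is an ordinary point of the $b$-plane, so it needs no
separate argument in the Borel plane. Next, we construct a first integral
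rather than a normal form. The recursion of Lemma~\ref{lem:parts} is therefore
linear and involves no changes of coordinates. Lastly, the estimate
\eqref{decay} holds for complex initial data, so Cauchy's inequalities replace
the variational equations.

The analyticity of the cylinders $W^s(\Gamma_1(h))$ for $l>0$, their Gevrey-1
regularity up to $l=0$, and the analyticity of the full vector $\E_\infty$ go
beyond the theorems of \cite{K}. The Gevrey property was suggested there,
after Theorem 2.8. Two other parts of \cite{K} are not asserted in its main
theorems, and we have not revisited them: the Borel summability of the Taylor
series of $W^s(q_1)$, and the global blowup analysis of the limit
$|\E_\infty|\to1$.

\begin{thebibliography}{99}

\bibitem{BFM}
I.~Baldom\'a, E.~Fontich and P.~Mart\'in,
\emph{Gevrey estimates for one dimensional parabolic invariant manifolds of
non-hyperbolic fixed points}, arXiv:1702.05961 (2017).

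\bibitem{DK}
P.~De Maesschalck and K.~U. Kristiansen,
\emph{On $k$-summable normal forms of vector fields with one zero eigenvalue},
arXiv:2410.20854 (2024).

\bibitem{Haraux}
A.~Haraux, \emph{On a linearly damped 2 body problem},
arXiv:2012.08293 (2020).

\bibitem{Komatsu}
H.~Komatsu,
\emph{The implicit function theorem for ultradifferentiable mappings},
Proc. Japan Acad. Ser. A \textbf{55} (1979), 69--72.

\bibitem{K}
K.~U. Kristiansen,
\emph{Revisiting the Kepler problem with linear drag using the blowup method
and normal form theory}, arXiv:2303.00283 (2023).

\bibitem{KO}
K.~U. Kristiansen and R.~Ortega,
\emph{Circularization in the damped Kepler problem}, arXiv:2312.07249 (2023).

\bibitem{MOR14}
A.~Margheri, R.~Ortega and C.~Rebelo,
\emph{Dynamics of Kepler problem with linear drag},
Celest. Mech. Dyn. Astron. \textbf{120} (2014), 19--38.

\bibitem{MOR17}
A.~Margheri, R.~Ortega and C.~Rebelo,
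\emph{First integrals for the Kepler problem with linear drag},
Celest. Mech. Dyn. Astron. \textbf{127} (2017), 35--48.

\bibitem{MOR17b}
A.~Margheri, R.~Ortega and C.~Rebelo,
\emph{On a family of Kepler problems with linear dissipation},
Rend. Istit. Mat. Univ. Trieste \textbf{49} (2017), 265--286.

\bibitem{McGehee}
R.~McGehee,
\emph{A stable manifold theorem for degenerate fixed points with applications
to celestial mechanics}, J. Differential Equations \textbf{14} (1973), 70--88.

\bibitem{Milnor}
J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem{Neishtadt}
A.~I. Neishtadt,
\emph{The separation of motions in systems with rapidly rotating phase},
J. Appl. Math. Mech. \textbf{48} (1984), 133--139.

\bibitem{Nelson}
E.~Nelson, \emph{Topics in Dynamics I: Flows},
Princeton University Press, 1969.

\bibitem{RS16}
A.~Rainer and G.~Schindl,
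\emph{Equivalence of stability properties for ultradifferentiable function
classes}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{110}
(2016), 17--32; arXiv:1407.6673.

\bibitem{RS96}
J.-P. Ramis and R.~Sch\"afke,
\emph{Gevrey separation of fast and slow variables},
Nonlinearity \textbf{9} (1996), 353--384.

\end{thebibliography}

\end{document}
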